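\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newcommand{\F}{\mathbb F}
\newcommand{\PG}{\mathrm{PG}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[The exact threshold for linearity]
  {Directions in characteristic two:\newline the exact threshold for linearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By the direction theorem of Blokhuis, Ball, Brouwer, Storme and
Sz\H{o}nyi, as completed by Ball, a function $f:\F_q\to\F_q$ is additive
up to a constant if all lines with a determined slope meet its graph in
multiples of $s$ points, for some power $s>2$ of the characteristic. For
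$s=2$ this is false in general, and Sziklai recently proved it when $f$
determines exactly $q/2+1$ directions. We find the exact threshold: for
$s=2$ the conclusion holds up to $3q/4$ directions, and for every even
$q\ge8$ it fails at $3q/4+1$. We also obtain the sharp threshold in any
number of variables. It follows that a minimal blocking set of R\'edei
type in $\PG(2,q)$ with no $2$-secants and at most $7q/4$ points is
linear.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and $q=p^n$. We write $U_f$ for the graph of a
function $f:\F_q\to\F_q$, $D_f$ for the set of slopes of the lines
joining two points of $U_f$, and $N=|D_f|$. Denote by $s$ the largest
power of $p$ that divides $|\ell\cap U_f|$ for all lines $\ell$ with
slope in $D_f$. Call a point set in an affine space \emph{homogeneous} if
no line in a direction determined by the set meets it in exactly one
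point. Thus $U_f$ is homogeneous when the set
$\{(f(x)-f(z))/(x-z):z\ne x\}$ is the same for all $x$. This condition is
clearly necessary for $f-f(0)$ to be additive. We determine how far it is
sufficient.

\begin{theorem}\label{thm:complete}
Suppose that $q$ is odd or that $N\le3q/4$. Then the following are
equivalent: \textup{(i)}~$f-f(0)$ is additive; \textup{(ii)}~$s>1$;
\textup{(iii)}~$U_f$ is homogeneous.
\end{theorem}

The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are immediate.
The short proof of (iii)$\Rightarrow$(ii) is Step~1 below; it is close to
an argument of Csajb\'ok~\cite[Theorem~2.4]{Csajbok}. The substance lies
in (ii)$\Rightarrow$(i). By \cite{BBBSS} and \cite[Theorem~1.1]{Ball}, if
$s>2$, then $\F_s$ is a subfield of $\F_q$ and $f-f(0)$ is $\F_s$-linear.
As $q=2$ is trivial, this leaves $s=2<q$. Here Ball proved
$q/2+1\le N\le q-1$, with no conclusion about the structure of $f$. Some
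restriction on $N$ is needed, because at $N=q-1$ the graphs in question
are arbitrary hyperovals with two points removed. At the other end of the
range, Sziklai~\cite{Sz26a} recently proved additivity for $N=q/2+1$,
answering \cite[Problem~1]{Csajbok}. Our main result locates the point
where additivity stops.

\begin{theorem}\label{thm:main}
Let $q=2^n\ge4$. If $s=2$ and $N\le3q/4$, then $f-f(0)$ is additive. For
every $q=2^n\ge8$ there is a function with $s=2$ and $N=3q/4+1$ for which
$f-f(0)$ is not additive.
\end{theorem}

The same threshold holds in every dimension. By a \emph{coset} we mean a
coset of an additive subgroup.

\begin{theorem}\label{thm:space}
Let $U\subset\F_q^{k+1}$ be a homogeneous set of $q^k$ points, $k\ge1$,
and let $M$ be the number of directions that $U$ does not determine. If
$q$ is odd and $M>0$, or if $q$ is even and $M>q^k/4$, then $U$ is a
coset. For every even $q\ge8$ and every $k$, this fails for $M=q^k/4$.
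\end{theorem}

For comparison, the linearity theorem of Storme and Sziklai~\cite{SS} in
higher dimensions has no homogeneity assumption, but it needs about
$q^k/2$ undetermined directions.

We work with the R\'edei polynomial, as in~\cite{Redei,BBBSS,Ball}. The
proof in~\cite{Sz26a} rests on the fact that, for $N=q/2+1$, its terms
other than $X^q$ have degree at most $q/2$ in $X$. For larger $N$ this is
what has to be proved. We take a square root before differentiating, which
produces a polynomial $\omega$ of degree less than $N-q/2$ whose vanishing
implies additivity. If $\omega\ne0$, the directions with long secants
force its degree to be large. The last step follows~\cite{Sz26a}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We may assume $f(0)=0$. Subscripts $X$ and $Y$ denote partial derivatives,
a prime is the derivative of a polynomial in $Y$, $\deg$ is the total
degree, and $\deg_X$ is the degree in $X$. For a non-zero polynomial $F$,
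let $\ord_yF$ be the exponent of $Y-y$ in $F$. Put $D=D_f$,
$r_x=f(x)-xY$, and
\[
 R(X,Y)=\prod_{x\in\F_q}(X-r_x),\qquad
 \nu(Y)=\prod_{y\in D}(Y-y),\qquad
 \mu(Y)=\prod_{y\in\F_q\setminus D}(Y-y).
\]
Then $\mu\nu=Y^q-Y$, so $\mu'\nu+\mu\nu'=-1$. The multiplicity of $c$ as a
root of $R(X,y)$ is the number of points of $U_f$ on the line with slope
$y$ and intercept $c$. In particular $R(X,y)=X^q-X$ for
$y\in\F_q\setminus D$, so there is a $g\in\F_q[X,Y]$ with
\begin{equation}\label{eq:g}
 R=X^q-X+\mu g,\qquad \deg g\le N,\qquad g(r_x,Y)=x\nu\quad(x\in\F_q).
\end{equation}
The last identity follows from $R(r_x,Y)=0$ and $r_x^q-r_x=-x\mu\nu$. The
$r_x$ are distinct, so a polynomial that vanishes at $X=r_x$ for all $x$
is a multiple of $R$ in $\F_q[X,Y]$. In particular it is zero if its
degree in $X$ is less than $q$.

\smallskip\noindent\emph{Step 1: parallel secants have equal size.}
In this step $p$ is arbitrary, and we assume only that $U_f$ is
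homogeneous. For $y\in D$, every $r_x(y)$ is a multiple root of $R(X,y)$,
so $g_X(r_x(y),y)=1/\mu(y)=-\nu'(y)$. Thus $g_X(r_x,Y)+\nu'$ has $N$ roots
and degree less than $N$, and it is zero. This holds for every $x$, so
\begin{equation}\label{eq:gX}
 g_X=-\nu',\qquad R_X=-1-\mu\nu'=\mu'\nu .
\end{equation}
Hence $R(X,y)$ is a $p$-th power for $y\in D$, that is, $s>1$. Moreover,
$\prod_{z\ne x}(r_x-r_z)=R_X(r_x,Y)=\mu'\nu$ does not depend on $x$.
Taking $\ord_y$, we see that a line with slope $y\in D$ meets $U_f$ in $0$
or in $m_y$ points, where
\begin{equation}\label{eq:m}
 m_y=2+\ord_y\mu',\qquad\text{and}\qquad
 \textstyle\sum_{y\in D}(m_y-2)=q-1-N .
\end{equation}
The second formula counts the points of $U_f$ on the lines through one of
them. Note that $m_y$ divides $q$.

\smallskip\noindent\emph{Step 2: square roots.}
From now on $p=s=2<q$, so $m_y=2$ for some $y\in D$. By \eqref{eq:m}, $N$
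is odd, and $3\le N\le q-1$. Derivatives in $\F_q[Y]$ are squares, and
$\mu$ has odd degree $q-N$. So we can write
\[
 \nu'=\sigma^2,\qquad \mu'=\rho^2,\qquad \deg\rho=(q-N-1)/2 .
\]
Differentiating $g(r_x,Y)=x\nu$ and using $g_X=\nu'$ gives $g_Y(r_x,Y)=0$
for all $x$, so $g_Y=0$. Both partial derivatives of $g+\nu'X$ therefore
vanish, and
\begin{equation}\label{eq:S}
 g=\nu'X+S^2,\qquad S\in\F_q[X,Y],\qquad \deg S\le(N-1)/2 .
\end{equation}
For $y\in D$ this gives $R(X,y)=X^q+\mu(y)S(X,y)^2$. If $m_y=2$, then
$R(X,y)$ is not a fourth power, so $S_X\ne0$. Put $\kappa=\deg_XS_X$. By
\eqref{eq:S},
\begin{equation}\label{eq:degs}
 \deg_Xg\le N-1,\qquad \kappa\le\deg S_X\le(N-3)/2\le q/2-2 .
\end{equation}

\smallskip\noindent\emph{Step 3: the polynomial $\omega$.}
Let $T=S+\sigma X^{q/2}$, so that $T^2=g+\nu'(X^q+X)$ and $T_X=S_X$. By
\eqref{eq:g},
\[
 T(r_x,Y)^2=x\nu(1+\mu\nu')=x(\nu\rho)^2 .
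\]
Hence $\nu\rho\,T(r_x,Y)=\sqrt x\,(\nu\rho)^2$, and this has derivative
zero. Put $L=(\nu\rho T)_Y$ and $Z=\rho S_X$. The chain rule gives
$L(r_x,Y)+x\nu Z(r_x,Y)=0$. As $x\nu=g(r_x,Y)$, there is an
$\omega\in\F_q[X,Y]$ with
\begin{equation}\label{eq:key}
 L+gZ=\omega R,\qquad\text{where}\quad \deg_XL\le q/2,\quad
 \deg_XZ=\kappa .
\end{equation}
Now differentiate \eqref{eq:key} with respect to $X$. We have
$L_X=(\nu Z)_Y$, $g_X=\nu'$, $Z_X=0$ and $R_X=\rho^2\nu$, so
$\nu Z_Y=\omega_XR+\rho^2\nu\omega$. Both $Z_Y$ and $\omega$ have degree
less than $q$ in $X$. Therefore $\omega_X=0$ and $Z_Y=\rho^2\omega$. If
$\omega\ne0$, it follows that
\begin{equation}\label{eq:omega}
 \deg\omega\le\deg S_X-\deg\rho-1\le N-q/2-2 .
\end{equation}

\smallskip\noindent\emph{Step 4: directions with long secants.}
In Steps~4 and~5 we suppose that $\omega\ne0$. Let $w=\deg_X\omega$. By
\eqref{eq:key},
\begin{equation}\label{eq:w}
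 q+w=\deg_Xg+\kappa .
\end{equation}
For $y\in D$ put $d_y=m_y-2-\ord_y\omega$. We claim that
\begin{equation}\label{eq:local}
 d_y\le\frac{w\,m_y}{q-\kappa}.
\end{equation}

Fix $y$, and write $m=m_y$, $j=\ord_y\omega$ and $d=m-2-j$. We may assume
$d>0$. We have $R(X,y)=P(X)^m$, where $P$ is monic of degree $q/m$ and has
$q/m$ distinct roots. For $F\in\F_q[X,Y]$, let $F_j\in\F_q[X]$ be the
coefficient of $(Y+y)^j$ in the expansion of $F$ in powers of $Y+y$. Say
that $F$ has \emph{order at least $t$} if it lies in the ideal
$(X+c,Y+y)^t$ for every root $c$ of $P$. For $t\ge j$ this implies
$P^{t-j}\mid F_j$.

Exactly $m$ of the linear factors of $R$ vanish at each such point
$(c,y)$. So $R+P^m$ has order at least $m$. The coefficient of $W^2$ in
$R(X+W,Y)$ is a sum of products of $q-2$ of these factors, so it has order
at least $m-2$. By \eqref{eq:g} and \eqref{eq:S}, this coefficient is
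$\mu S_X^2$. As $\mu(y)\ne0$, the order of $S_X$ is at least $m/2-1$. Also
$\ord_y\rho=m/2-1$ by \eqref{eq:m}. Thus $Z$ has order at least $m-2$, and
\begin{equation}\label{eq:div}
 P^{d}\mid Z_j,\qquad P^{m+d}\mid\bigl((R+P^m)Z\bigr)_j .
\end{equation}

Put $v=P+X^{q/m}$. Then $X+v^m=P^m+X^q+X=\mu(y)g(X,y)$, and
$\mu g=(X+v^m)+(R+P^m)$. Multiplying \eqref{eq:key} by $\mu$, we get
\[
 \mu L+(X+v^m)Z=\mu\omega R+(R+P^m)Z .
\]
Compare the coefficients of $(Y+y)^j$, noting that
$(\mu\omega R)_j=\mu(y)\omega_jP^m$. With $A=(\mu L)_j+XZ_j$ and $B=Z_j$,
we obtain from \eqref{eq:div} a polynomial $C\in\F_q[X]$ such that
\begin{equation}\label{eq:ABC}
 A+v^mB=P^mC,\qquad P^d\mid B,\qquad
 C\equiv\mu(y)\omega_j\pmod{P^d}.
\end{equation}
Here $\deg A\le q/2$ and $\deg B\le\kappa$. The polynomial
$A+v^mB=(\mu L)_j+\mu(y)g(X,y)Z_j$ has degree at most $q+w$ by
\eqref{eq:w}, so $\deg C\le w$. If $C=0$, then $P^d$ divides
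$\omega_j\ne0$. In that case $w\ge dq/m$, and \eqref{eq:local} holds.

Suppose $C\ne0$. Since $m$ is a power of two, every $F\in\F_q[X]$ can be
written uniquely as $\sum_{i=0}^{m-1}X^i(F^{[i]})^m$ with
$F^{[i]}\in\F_q[X]$, and $\deg F^{[i]}\le(\deg F)/m$. The first equation
in \eqref{eq:ABC} splits into
\[
 A^{[i]}+vB^{[i]}=PC^{[i]}\qquad(0\le i<m).
\]
Choose $l$ with $C^{[l]}\ne0$. Then $B^{[l]}\ne0$, because
$\deg A^{[l]}<\deg P$. Eliminating $v$ gives
\[
 A^{[i]}B^{[l]}+A^{[l]}B^{[i]}
 =P\,\bigl(C^{[i]}B^{[l]}+C^{[l]}B^{[i]}\bigr).
\]
The left side has degree at most $(q/2+\kappa)/m<\deg P$, so
$C^{[i]}B^{[l]}=C^{[l]}B^{[i]}$ for every $i$. Raise this to the $m$-th
power, multiply by $X^i$ and sum over $i$. The result is
\[
 C\,(B^{[l]})^m=B\,(C^{[l]})^m ,
\]
and the right side is divisible by $P^d$. At most $\kappa/m$ of the $q/m$
roots of $P$ are roots of $B^{[l]}$. Each of the others is a root of $C$
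of multiplicity at least $d$. Hence $w\ge\deg C\ge d(q-\kappa)/m$, which
proves \eqref{eq:local}.

\smallskip\noindent\emph{Step 5: summing over the directions.}
Since $\omega$ is divisible by $\prod_{y\in D}(Y+y)^{\ord_y\omega}$, we
have $w+\sum_{y\in D}\ord_y\omega\le\deg\omega$. With \eqref{eq:m} and
\eqref{eq:omega}, this gives
\begin{equation}\label{eq:lower}
 \textstyle\sum_{y\in D}d_y\ge(q-1-N)-(N-q/2-2-w)=w+3q/2-2N+1 .
\end{equation}
On the other hand, $q\le N-1+\kappa$ by \eqref{eq:degs} and \eqref{eq:w},
and so $q+\kappa\le N-1+2\kappa\le2N-4$. If $d_y>0$, then $m_y\ge4$ and
$m_y\le2(m_y-2)$. Therefore
\[
 \textstyle\sum_{y:\,d_y>0}m_y\le2(q-1-N)<q-\kappa ,
\]
and \eqref{eq:local} yields $\sum_{y\in D}d_y\le w$. Comparing this with
\eqref{eq:lower}, we find $N>3q/4$. \emph{So if $N\le3q/4$, then
$\omega=0$.}

\smallskip\noindent\emph{Step 6: additivity of $f$.}
Let $\omega=0$. Then $gZ=L$ with $Z\ne0$, so $\deg_Xg\le q/2$. From here
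we argue much as in~\cite{Sz26a}. Take $y\in D$ with $m_y=2$, and write
$R(X,y)=P^2$. The polynomial $P^2+X^q+X=\mu(y)g(X,y)$ is a non-zero
multiple of $P$ of degree at most $q/2=\deg P$. Hence
\[
 P^2+bP=X^q+X\qquad\text{for some }b\in\F_q^*,
\]
and $N-1\ge\deg_Xg=q/2$. Call a positive integer \emph{bad} if it is not a
power of two. If $i$ were the largest bad exponent occurring in $P$, then
$X^{2i}$ would occur in $P^2$, but neither in $bP$ nor in $X^q+X$. So no
bad exponent occurs in $P$, and none occurs in
$S(X,y)=(P+X^{q/2})/\sqrt{\mu(y)}$.

By \eqref{eq:m}, at most $(q-1-N)/2\le(N-3)/2$ slopes have $m_y>2$. So at
least $(N+3)/2$ slopes have $m_y=2$, which is more than $\deg S$. Thus the
coefficient of $X^i$ in $S$ is the zero polynomial for every bad $i$. By
\eqref{eq:g} and \eqref{eq:S} the same is true of $R$, and $R(0,Y)=0$
because $f(0)=0$. So $R$ is additive in $X$, and its roots $r_x$ are
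closed under addition. The coefficient of $Y$ shows that $r_x+r_z$ can
only be $r_{x+z}$, and then $f(x)+f(z)=f(x+z)$. This proves the first
statement of Theorem~\ref{thm:main}, and with it
Theorem~\ref{thm:complete}.

\smallskip\noindent\emph{Step 7: the bound is sharp.}
Examples come from $(q+t,t)$-arcs of type $(0,2,t)$, or KM-arcs~\cite{KM},
with $t=q/4$; such arcs are constructed in~\cite{V,DV}. We give one
explicitly. Let $q\ge8$, let $\alpha$ be a primitive element of $\F_q$,
and put $(e_0,e_1,e_2)=(1,\alpha,\alpha^2)$, with indices read modulo~$3$.
The $e_i$ are linearly independent over $\F_2$, and so are the three
products $e_{i+1}e_{i+2}$. Let $\tau_i(z)=\Tr(e_iz)$, where $\Tr$ is the
absolute trace, and let
\[
 U=\{(0,z):\tau_0(z)=\tau_1(z)=\tau_2(z)\}\ \cup\
 \bigcup_{i=0}^{2}\{(e_i,z):\tau_{i+1}(z)=0,\ \tau_{i+2}(z)=1\}.
\]
This set has $q/4$ points on each of four vertical lines. It is not a
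coset, since its projection $\{0,e_0,e_1,e_2\}$ is not a subgroup.

For the line with slope $y$ and intercept $c$, put $u_i=\tau_i(c)$ and
$t_i=\Tr(e_{i+1}e_{i+2}y)$. Modulo~$2$, the number of points of $U$ on
this line is
\[
 (1+u_0+u_1)(1+u_0+u_2)+\sum_{i=0}^2(1+t_{i+2}+u_{i+1})(t_{i+1}+u_{i+2})
 =1+\sum_{i=0}^2(t_i+t_it_{i+1}).
\]
The right side does not depend on $c$. It equals $1$ exactly when
$t_0=t_1=t_2$, which happens for $q/4$ slopes $y$. Each of the $q$ lines
with such a slope meets $U$, so it meets $U$ in a single point. In the
remaining $3q/4+1$ directions, the vertical one included, every line meets
$U$ in an even number of points. After a linear change of coordinates that
makes an undetermined direction vertical, $U$ is the graph of a function
with $N=3q/4+1$ and $s\ge2$. It is not a coset, so $s=2$
by~\cite{Ball}.\qed

\section{Proof of Theorem~\ref{thm:space}}

For $k=1$ the statement follows from Theorems~\ref{thm:complete}
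and~\ref{thm:main}, as $N=q+1-M$ (the case $q=2$ is trivial). So let
$k\ge2$. We regard directions as $1$-dimensional subspaces of
$\F_q^{k+1}$, and $H$ always denotes a $k$-dimensional subspace. Put
$\theta_i=(q^{i+1}-1)/(q-1)$.

\smallskip\noindent\emph{Step 1: parallel sections have equal size.}
Every line in an undetermined direction contains exactly one point of $U$.
So if a $2$-dimensional subspace $W$ contains an undetermined direction,
then each translate of $W$ meets $U$ in $q$ points, which form a graph.
Since $U$ is homogeneous, each of these graphs is homogeneous, and it
determines precisely those directions in $W$ that $U$ determines. By
\eqref{eq:m}, the sizes of its secants depend only on this set of
directions. Every direction $\delta$ lies in such a $W$. Hence there is an
$m_\delta\ge1$ such that all lines with direction $\delta$ meet $U$ in $0$
or $m_\delta$ points.

Consequently, every translate of $H$ that meets $U$ contains exactly
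$1+\sum_{\delta\subset H}(m_\delta-1)$ of its points. Write this number as
$a_Hq^{k-1}$. Then $U$ meets $q/a_H$ translates of $H$. This number
divides $q^k$ and is at most $q$, so $a_H$ is a positive integer. If $H$
contains an undetermined direction, then $a_H=1$.

\smallskip\noindent\emph{Step 2: two counts.}
There are $\theta_k$ subspaces $H$. Of these, $\theta_{k-1}$ contain a
given direction, and $\theta_{k-2}$ contain two given directions. Double
counting therefore gives, for every point $x$ and every direction
$\delta$,
\begin{align*}
 \textstyle\sum_{H}\bigl(|U\cap(x+H)|-q^{k-1}\bigr)
   &=q^{k-1}\bigl(q\,|U\cap\{x\}|-1\bigr),\\
 \textstyle\sum_{H\supset\delta}\bigl(|U\cap(x+H)|-q^{k-1}\bigr)
   &=q^{k-1}\bigl(|U\cap(x+\delta)|-1\bigr).
\end{align*}
For $x\in U$ these identities read
\begin{equation}\label{eq:counts}
 \textstyle\sum_H(a_H-1)=q-1,\qquad
 \sum_{H\supset\delta}(a_H-1)=m_\delta-1 .
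\end{equation}
For $x\notin U$ the first sum is negative. So some $x+H$ contains fewer
than $q^{k-1}$ points of $U$, and by Step~1 it contains none. Thus
$U=\bigcap_H(U+H)$, and it suffices to show that each $U+H$ is a coset.

\smallskip\noindent\emph{Step 3: a good plane.}
If $a_H=1$, then $U+H$ is the whole space. Let $a_H>1$. By
\eqref{eq:counts}, at most $q-2$ other subspaces $H'$ have $a_{H'}>1$.
They cannot cover $H$, so some direction $\delta\subset H$ lies in none of
them. Then $m_\delta=a_H$ by \eqref{eq:counts}.

All $M$ undetermined directions lie outside $H$. Each of them belongs to
one of the $q^{k-1}$ two-dimensional subspaces $W$ with $W\cap H=\delta$.
Choose such a $W$ containing at least $M/q^{k-1}$ of them. By Step~1 and
the case $k=1$, the set $U\cap W$ is a coset. It meets $q/m_\delta=q/a_H$
lines with direction $\delta$, and these lie in distinct translates of
$H$. So it meets every translate of $H$ that $U$ meets. Hence
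$U+H=(U\cap W)+H$ is a coset, as required.

Finally, let $U_0$ be the planar example in Step~7 of
Section~\ref{sec:proof}. The cylinder $U_0\times\F_q^{k-1}$ is
homogeneous, has $M=q^k/4$, and is not a coset.\qed

\section{R\'edei-type blocking sets}

Let $B$ be a minimal blocking set of R\'edei type in $\PG(2,q)$, so that
exactly $q$ points of $B$ lie off some line $\ell$. It is well known that,
in suitable coordinates with $\ell$ at infinity, $B=U_f\cup D_f$ for a
function $f$ with $f(0)=0$. Conversely, every set $U_f\cup D_f$ is such a
blocking set, and it has $q+N$ points. If $B$ has no $2$-secants, then
$U_f$ is homogeneous. If $f$ is additive, then $B$ is the $\F_p$-linear
set spanned by the non-zero vectors of
$\{(x,f(x),z):x\in\F_q,\ z\in\F_p\}$. So Theorem~\ref{thm:complete} proves
the first part of the following.

\begin{corollary}\label{cor:redei}
A minimal blocking set $B$ of R\'edei type in $\PG(2,q)$ with no
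$2$-secants is $\F_p$-linear if $q$ is odd or if $|B|\le7q/4$. For every
even $q\ge8$ there is a non-linear one with $7q/4+1$ points.
\end{corollary}

For the second part, take the function $f$ of Step~7. Every line meets
$B=U_f\cup D_f$ in an odd number of points. Suppose that $B$ is the linear
set of an $\F_2$-subspace $V$ of $\F_q^3$. Then $\dim V\ge n+1$, as
$|B|>q$. Every subspace of dimension $n+1$ defines a blocking set, so by
minimality we may assume $\dim V=n+1$. Since $|B\cap\ell|>q/2$, the
vectors of $V$ lying over $\ell$ form a subspace of dimension $n$. But
then $U_f$ is a coset, a contradiction.

The Linearity Conjecture~\cite{Sz08}, which is the subject of the recent
preprint~\cite{Sz26b}, concerns blocking sets with fewer than $3(q+1)/2$
points. For even $q$, Corollary~\ref{cor:redei} gives linearity well past
that bound.

There is a companion statement for sets without tangents. If such a set
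$K$ meets a line $\ell$ in $t>0$ points, then $|K|\ge q+t$. In the case of
equality, each line other than $\ell$ through a point of $K\cap\ell$
contains exactly one further point of $K$. So $K\setminus\ell$ is a
homogeneous set of $q$ points, and its undetermined directions are the $t$
points of $K\cap\ell$. Theorem~\ref{thm:space} with $k=1$ now gives the
following.

\begin{corollary}\label{cor:even}
Let $q$ be even, and let $K\subset\PG(2,q)$ be a set of $q+t$ points that
has no tangents and has a $t$-secant $\ell$. If $t>q/4$, then
$K\setminus\ell$ is a coset in the affine plane $\PG(2,q)\setminus\ell$.
\end{corollary}

For KM-arcs with $t=q/2$ this was known~\cite{V,DV}. The corollary needs
no assumption on the sizes of the other secants, and Step~7 shows that it
fails for $t=q/4$.

\bigskip

\noindent{\bf Final remark.}
We do not classify the functions with $s=1$, and homogeneity cannot simply
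be omitted from our results. For $q=4^h\ge16$, let $G$ be the subgroup of
index $3$ in $\F_q^*$. Megyesi's set
$(G\times\{0\})\cup(\{0\}\times(\F_q\setminus G))$ has $q$ points and
determines $(2q+4)/3\le3q/4$ directions, but it is not a coset. We also
leave open whether every set of at most $7q/4$ points that meets all lines
of $\PG(2,2^n)$ in an odd number of points is linear, without the
assumption that it is of R\'edei type.

\begin{thebibliography}{99}

\bibitem{Ball}
S.~Ball, The number of directions determined by a function over a finite
field, \emph{J. Combin. Theory Ser. A} \textbf{104} (2003), 341--350.

\bibitem{BBBSS}
A.~Blokhuis, S.~Ball, A.~E.~Brouwer, L.~Storme and T.~Sz\H{o}nyi, On the
number of slopes of the graph of a function defined on a finite field,
\emph{J. Combin. Theory Ser. A} \textbf{86} (1999), 187--196.

\bibitem{Csajbok}
B.~Csajb\'ok, On bisecants of R\'edei type blocking sets and applications,
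\emph{Combinatorica} \textbf{38} (2018), 143--166.

\bibitem{DV}
M.~De Boeck and G.~Van de Voorde, A linear set view on KM-arcs,
\emph{J. Algebraic Combin.} \textbf{44} (2016), 131--164.

\bibitem{KM}
G.~Korchm\'aros and F.~Mazzocca, On $(q+t)$-arcs of type $(0,2,t)$ in a
desarguesian plane of order $q$, \emph{Math. Proc. Cambridge Philos. Soc.}
\textbf{108} (1990), 445--459.

\bibitem{Redei}
L.~R\'edei, \emph{Lacunary Polynomials over Finite Fields}, North-Holland,
Amsterdam, 1973.

\bibitem{SS}
L.~Storme and P.~Sziklai, Linear point sets and R\'edei type $k$-blocking
sets in $\PG(n,q)$, \emph{J. Algebraic Combin.} \textbf{14} (2001),
221--228.

\bibitem{Sz08}
P.~Sziklai, On small blocking sets and their linearity,
\emph{J. Combin. Theory Ser. A} \textbf{115} (2008), 1167--1182.

\bibitem{Sz26a}
P.~Sziklai, Functions determining few directions: the final missing case,
preprint (2026), arXiv:2610.28002.

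\bibitem{Sz26b}
P.~Sziklai, The linearity conjecture, preprint (2026), arXiv:2610.30503.

\bibitem{V}
P.~Vandendriessche, Codes of Desarguesian projective planes of even order,
projective triads and $(q+t,t)$-arcs of type $(0,2,t)$,
\emph{Finite Fields Appl.} \textbf{17} (2011), 521--531.

\end{thebibliography}

\end{document}
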